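\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\begin{document}

\title[Smooth approximation of Lipschitz maps]{Smooth approximation of
Lipschitz maps between Finsler manifolds, with almost the same Lipschitz constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Lipschitz map $f$ between two Riemannian manifolds, of any
dimension and density, can be finely approximated by $C^\infty$ maps $g$ with
$\Lip(g)\leq\Lip(f)+r$, where $r>0$ is arbitrary. The same holds, in class
$C^k$, for maps into any Banach--Finsler manifold from a Finsler manifold
modelled on a reflexive space with an unconditional basis and a Lipschitz $C^k$
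bump. For real-valued functions, the model may be any separable Banach space
with a Lipschitz $C^k$ bump. This determines exactly the separable Banach spaces
on which the approximation theorem of Azagra, Ferrera, L\'opez-Mesas and Rangel
is valid.
\end{abstract}

\maketitle

\section{Introduction and main results}

Mollifying a Lipschitz map on $\R^d$ makes it smooth and does not increase its
Lipschitz constant, whatever the norm on $\R^d$ and whatever the target Banach
space. Greene and Wu \cite{GW} adapted this procedure to functions on
finite-dimensional Riemannian manifolds, at the price of an arbitrarily small
increase of the constant.

In infinite dimensions there are no mollifiers, and the substitutes are
sensitive both to the norm and to the target. Azagra, Ferrera, L\'opez-Mesas and
Rangel \cite{AFLR} proved that a \emph{real-valued} Lipschitz function $f$ on a
\emph{separable Riemannian} manifold can be approximated, within any positive
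continuous function, by $C^\infty$ functions $g$ with $\Lip(g)\leq\Lip(f)+r$.
Their proof rests on the Lasry--Lions regularization \cite{LL}, which uses the
inner product of the domain and the order of $\R$. They asked whether the
statement remains true on separable Banach spaces with a $C^\infty$ bump; see
also \cite{Fry2}.

For real-valued functions, almost optimal constants have since been obtained in
several settings. Jim\'enez-Sevilla and S\'anchez-Gonz\'alez \cite{JS} treated
nonseparable Riemannian manifolds, with $g$ of class $C^1$. Azagra, Fry and
Keener \cite{AFK} made $g$ real analytic on the separable Hilbert space. Johanis
\cite{J} extended the Lasry--Lions theorem, in class $C^{1,\alpha}$ and with no
loss in the constant, to all superreflexive spaces. Very recently Wang
\cite{Wang} proved $C^1$-fine analytic approximation on a class of
superreflexive spaces containing all Hilbert spaces, and applied it to analytic
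approximation preserving Lipschitz constants. Together with \cite{JS}, his
theorem removes separability from the result of \cite{AFLR}.

Beyond superreflexive spaces, or for vector-valued maps, the general results we
know of give only $\Lip(g)\leq C\Lip(f)$ for some $C>1$. This is the case for
real functions on separable spaces with a Lipschitz $C^k$ bump \cite{Fry1, HJ},
on Finsler manifolds modelled on them \cite{JS}, and on weakly compactly
generated spaces with a $C^k$ norm (see the preprint \cite{FK}). It is also the
case for Banach-valued maps on spaces with an unconditional Schauder basis and a
Lipschitz $C^k$ bump \cite{Moulis, AFGJL, Fry2}; for the separable Hilbert space
the value $C=2+\varepsilon$ is recorded in \cite{Chen}. The space $c_0(\Gamma)$
with its usual norm is an exception, where nothing is lost \cite{HJc0}. A recent
list of pairs of spaces for which some $C$ is known can be found in
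\cite[Section 2]{JZ}.

In this note we remove the factor $C$, for every equivalent norm, both for real
functions on separable spaces and for a large class of vector-valued maps. Since
the norms are arbitrary, the result passes to maps between Finsler manifolds.

Throughout, $k\in\{1,2,\dots,\infty\}$. A \emph{bump} is a nonzero real function
with bounded support. An \emph{unconditional basis} may have any cardinality.
Finsler manifolds are connected, paracompact, without boundary, and Finsler in
the sense of Palais (the definition is recalled in Section 2). Riemannian
manifolds and Banach spaces are examples. We write $\Lip(f,p)$ for the infimum
of $\Lip(f|_V)$ over the neighborhoods $V$ of $p$. Our main result is the
following.

\begin{thm}\label{main}
Let $M$ and $N$ be $C^k$ Finsler manifolds modelled on Banach spaces $X$ and
$Y$. Assume that $X$ has a Lipschitz $C^k$ bump, and that one of the following
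holds:
\begin{enumerate}
\item[(a)] $X$ is separable and $N=Y=\R$;
\item[(b)] $X$ is reflexive and has an unconditional basis;
\item[(c)] $X$ is reflexive and separable, and $Y$ has an unconditional basis.
\end{enumerate}
Let $f:M\to N$ be locally Lipschitz, and let $\varepsilon,\lambda:M\to(0,\infty)$
be continuous, with $\Lip(f,p)<\lambda(p)$ for all $p$. Then there is a $C^k$
map $g:M\to N$ such that
\[
d(f(p),g(p))<\varepsilon(p)\quad\text{and}\quad\|dg(p)\|<\lambda(p)
\qquad(p\in M).
\]
In particular, if $f$ is Lipschitz and $r>0$, one can have
$\Lip(g)\leq\Lip(f)+r$.
\end{thm}

Nothing is required of $N$ in (b), and (c) covers all finite-dimensional and all
Riemannian targets. When $k=1$, the bump exists automatically in (b) and (c). We
do not know whether reflexivity or the unconditional bases can be omitted.

For $k\geq2$ one cannot take $r=0$. Indeed, let $f$ be the distance to a segment
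in the Euclidean plane, let $M=\{1<f<2\}$, and let $\varepsilon=\min\{f-1,2-f\}$.
Each point of $M$ lies on an open segment of length one along which $f$ runs
from $1$ to $2$. So the only $1$-Lipschitz function within $\varepsilon$ of $f$
is $f$ itself, which is not $C^2$.

We now draw three consequences. Every Hilbert space satisfies (b) and has a
Lipschitz $C^\infty$ bump, whence the first one.

\begin{cor}\label{riem}
Let $f:M\to N$ be a Lipschitz map from a Riemannian manifold into a Riemannian
manifold or a Banach space, neither of them necessarily separable. For every
continuous $\varepsilon:M\to(0,\infty)$ and every $r>0$ there is a $C^\infty$
map $g:M\to N$ with $d(f,g)<\varepsilon$ and $\Lip(g)\leq\Lip(f)+r$.
\end{cor}

As explained above, the case $N=\R$ of this corollary also follows from
\cite{JS, Wang}. The second consequence concerns the question of \cite{AFLR}.

\begin{cor}\label{char}
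For a separable Banach space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ has a Lipschitz $C^k$ bump.
\item For every Lipschitz $f:X\to\R$, every continuous
$\varepsilon:X\to(0,\infty)$ and every $r>0$, there is a $C^k$ function $g$ with
$|f-g|\leq\varepsilon$ and $\Lip(g)\leq\Lip(f)+r$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{main}(a) shows that (1) implies (2). For the converse, and for the
rest of the paper, fix a nonincreasing $C^\infty$ function $\theta:\R\to[0,1]$
with
\[
\theta=1\text{ on }(-\infty,1/3],\qquad\theta=0\text{ on }[2/3,\infty).
\]
If $g$ is a Lipschitz $C^k$ function within $1/4$ of the norm, then
$\theta\circ g$ is a Lipschitz $C^k$ bump.
\end{proof}

Thus the question has a positive answer precisely when the $C^\infty$ bump can
be chosen Lipschitz, for instance when $X$ has an equivalent $C^\infty$ norm. We
do not settle the separate problem of whether such a choice is always possible.

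The last consequence is the only statement of this note that depends on the
preprint \cite{Wang}.

\begin{cor}
Let $X$ be isomorphic to $\ell_p(\Gamma)$ or $L_p[0,1]$, with $p$ an even
integer, and let $f$ be a Lipschitz map from $X$ into a Banach space $Y$. For
every continuous $\varepsilon:X\to(0,\infty)$ and every $r>0$ there is a real
analytic $g:X\to Y$ with $\|f-g\|<\varepsilon$ and $\Lip(g)\leq\Lip(f)+r$.
\end{cor}

\begin{proof}
Theorem \ref{main}(b) gives a $C^1$ map $h$ with $\|f-h\|<\varepsilon/2$ and
$\Lip(h)\leq\Lip(f)+r/2$. By \cite[Theorem 1.3 and Corollary 1.4]{Wang}, for
every $C^1$ map $h:X\to Y$ and every continuous $\delta>0$ there is an analytic
$g$ with $\|g-h\|<\delta$ and $\|Dg-Dh\|<\delta$. Take
$\delta=\min\{\varepsilon,r\}/2$.
\end{proof}

\section{Proof of the main theorem}

The proof has two main ingredients. For real functions we use an infinite nested
expression of smoothed minima and maxima which, near each point, stops after
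finitely many steps. It is modelled on the classical proof of the
Kat\v etov--Tong insertion theorem \cite{Tong}; the use of suprema instead of
sums in this subject is due to Fry \cite{Fry1}. For maps on a reflexive space we
show that approximations with compact derivatives and \emph{some} common
Lipschitz constant can be averaged into approximations with almost the right
constant. Each term of the average is chosen in response to the preceding ones,
as in Blackwell's approachability argument \cite{Bl}. We work on Banach spaces
first, and pass to manifolds at the end.

We start with the results that we quote. The first is due to H\'ajek and Johanis
\cite{HJ}.

\begin{thm}[H\'ajek--Johanis]\label{HJthm}
Let $X$ be a separable Banach space with a Lipschitz $C^k$ bump. For every $C^1$
function $u:X\to\R$ and every $\delta>0$ there is a $C^k$ function $v$ with
$|u-v|\leq\delta$ and $\|Du-Dv\|\leq\delta$ on $X$.
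\end{thm}

We also use two renorming facts \cite[Chapters II and VII]{DGZ}. Let $\delta>0$.
If $X$ is separable and has a $C^1$ bump, there is a norm $\|\cdot\|_1$ with
$\|\cdot\|\leq\|\cdot\|_1\leq(1+\delta)\|\cdot\|$ which is $C^1$ away from $0$.
If $X$ is reflexive, there is a norm satisfying the same inequalities whose dual
norm is $C^1$ away from $0$.

A \emph{Finsler manifold} is a Banach manifold with an admissible norm
$\|\cdot\|_p$ on each tangent space, such that, in any chart around $p$ and for
any $\eta>0$, the norms $\|\cdot\|_q$ and $\|\cdot\|_p$ agree up to a factor
$1+\eta$ for all $q$ near $p$. It carries the associated length distance $d$. A
chart around $p$, with the norm $\|\cdot\|_p$ on the model space, is
$(1+\eta)$-bi-Lipschitz on a small enough neighborhood of $p$. For $C^1$ maps
one has $\Lip(g,p)=\|dg(p)\|$ and $\Lip(g)=\sup_p\|dg(p)\|$. See
\cite[Section 2]{JS}.

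Finally, we shall often use the fact that a positive function on a metric space
which is locally bounded away from zero has a positive continuous minorant.

\medskip

Most of the work goes into the following special case.

\begin{thm}\label{linear}
Let $X$ and $Y$ be as in Theorem \ref{main}, let $f:X\to Y$ be Lipschitz, and
let $\varepsilon>0$. Then there is a $C^k$ map $g:X\to Y$ with
$\|f-g\|\leq\varepsilon$ and $\Lip(g)\leq\Lip(f)+\varepsilon$.
\end{thm}

The hypotheses are invariant under isomorphisms, so this applies to all
equivalent norms on $X$ and $Y$.

\begin{proof}[Proof of Theorem \ref{linear} in case (a)]
We may assume $\Lip(f)=1$. Fix $\delta>0$ and a $C^1$ norm $\|\cdot\|_1$ as
above. Theorem \ref{HJthm}, applied to $\delta+(\delta^2+\|x\|_1^2)^{1/2}$,
gives a $C^k$ function $\nu$ with
\[
\nu(x)\geq\|x\|,\qquad\nu(0)\leq3\delta,\qquad\Lip(\nu)\leq1+2\delta.
\]
Let $(x_n)$ be a dense sequence in $X$, and put
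\[
a_n(x)=f(x_n)+\nu(x-x_n),\qquad b_n(x)=f(x_n)-\nu(x-x_n)+10\delta.
\]
Then
\begin{equation}\label{ab}
a_n\geq f\quad\text{and}\quad b_n\leq f+10\delta\quad\text{on }X.
\end{equation}
The open sets $G_n=\{x:\nu(x-x_n)<4\delta\}$ cover $X$, and $b_n>a_n+2\delta$ on
$G_n$.

Let $\tau_n=2^{-n}\delta$. By mollifying $|t|$, choose a $1$-Lipschitz
$C^\infty$ function $\mu_n$ on $\R$ with $|t|\leq\mu_n(t)\leq|t|+\tau_n$, and
with $\mu_n(t)=|t|$ for $|t|\geq\tau_n$. Set
\[
s\vee_nt=\frac{s+t+\mu_n(s-t)}2,\qquad s\wedge_nt=\frac{s+t-\mu_n(s-t)}2.
\]
Each of these operations has nonnegative partial derivatives with sum $1$.
Hence, applied to two $K$-Lipschitz $C^k$ functions, it yields a $K$-Lipschitz
$C^k$ function. Define
\begin{gather*}
\Phi_n(x,t)=a_n(x)\wedge_n\bigl(b_n(x)\vee_nt\bigr),\\
g_n(x)=\Phi_1\bigl(x,\Phi_2(x,\dots\Phi_n(x,0)\dots)\bigr).
\end{gather*}
Every $g_n$ is $C^k$ and $(1+2\delta)$-Lipschitz.

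If $x\in G_n$, then $b_n(x)\vee_nt\geq b_n(x)>a_n(x)+\tau_n$, so
$\Phi_n(x,t)=a_n(x)$ for every $t$. Consequently $g_m=g_n$ on $G_n$ for all
$m\geq n$. The limit $g=\lim g_n$ therefore exists, and is $C^k$ and
$(1+2\delta)$-Lipschitz.

To estimate $g-f$, fix $x\in G_n$ and write $I_s=[f(x)-s,f(x)+10\delta+s]$ for
$s\geq0$. By \eqref{ab}, $\Phi_j(x,\cdot)$ maps $I_s$ into $I_{s+\tau_j}$ for
every $j$. Also $\Phi_n(x,0)=a_n(x)\in I_0$, since $a_n(x)<b_n(x)$. As
$\sum\tau_j=\delta$, we get $g(x)\in I_\delta$. Thus $|g-f|\leq11\delta$, and we
take $\delta=\varepsilon/11$.
\end{proof}

Say that $X$ has \emph{property $(L_k)$} if every Lipschitz function $X\to\R$ is
the uniform limit of an equi-Lipschitz sequence of $C^k$ functions. This property
allows us to glue local approximations under convex constraints on the
derivative. The method is the standard one, used in \cite{AFLR, JS}, and the sets
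$Z_{n,\alpha}$ below come from the usual proof of A. H. Stone's theorem.

\begin{lem}\label{glue}
Let $U$ be an open subset of a $C^k$ Finsler manifold $M$ modelled on a space
with property $(L_k)$.
\begin{enumerate}
\item Every open cover of $U$ has a subordinated locally finite $C^k$ partition
of unity $(\psi_{m,\alpha})$, $m\in\mathbb N$, such that each $d\psi_{m,\alpha}$
is bounded and, for each fixed $m$, the supports are pairwise disjoint.
\item Let $f$ map $U$ into a Banach space $Y$, and let
$\mathcal C_p\subset\mathcal L(T_pM,Y)$ be convex for each $p\in U$. Suppose
that every point has an open neighborhood $V$ on which $f$ is a uniform limit of
$C^k$ maps $h$ with $dh(q)\in\mathcal C_q$ for all $q\in V$. Then for every
continuous $\delta:U\to(0,\infty)$ there is a $C^k$ map $g:U\to Y$ such that,
for all $p$, $\|g(p)-f(p)\|\leq\delta(p)$ and $dg(p)$ is the sum of an element
of $\mathcal C_p$ and a finite rank operator of norm at most $\delta(p)$.
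\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that the cover $(U_\alpha)$ is well ordered and consists of
domains of bi-Lipschitz charts. The sets
\[
Z_{n,\alpha}=\{p\in U:\dist(p,U\setminus U_\alpha)\geq4/n\}\setminus
\bigcup_{\alpha'<\alpha}U_{\alpha'}
\]
cover $U$, and for fixed $n$ their mutual distances are at least $4/n$. Discard
the empty ones. Read the function $n\dist(\cdot,Z_{n,\alpha})$ in the chart of
$U_\alpha$, extend it to a Lipschitz function on the model space, approximate it
within $1/4$ by a Lipschitz $C^k$ function, and compose with $\theta$. After
extension by zero, we obtain a $C^k$ function $\beta_{n,\alpha}:U\to[0,1]$ with
bounded differential, equal to $1$ near $Z_{n,\alpha}$ and supported within
distance $1/n$ of that set.

Split each family $(\beta_{n,\alpha})_\alpha$ into countably many subfamilies
with uniformly bounded differentials, and enumerate all these subfamilies as
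$\mathcal B_1,\mathcal B_2,\dots$. The sum $B_m$ of the members of
$\mathcal B_m$ is a $C^k$ function into $[0,1]$ with bounded differential, and
near each point some $B_m$ is identically $1$. The functions
$\beta\prod_{l<m}(1-B_l)$, with $\beta\in\mathcal B_m$, form the required
partition.

(2) Apply (1) to a cover by neighborhoods $V$ as in the statement, on each of
which $\inf_V\delta>0$. For each $(m,\alpha)$ choose such a $V$ containing
$\supp\psi_{m,\alpha}$, and an approximation $h_{m,\alpha}$ with
\[
\|h_{m,\alpha}-f\|\,(1+\sup\|d\psi_{m,\alpha}\|)\leq2^{-m}\inf\nolimits_V\delta
\quad\text{on }V.
\]
Let $g=\sum\psi_{m,\alpha}h_{m,\alpha}$. Then $\|g-f\|\leq\delta$, and since
$\sum d\psi_{m,\alpha}=0$,
\begin{equation}\label{product}
dg=\sum\psi_{m,\alpha}\,dh_{m,\alpha}+\sum(h_{m,\alpha}-f)\,d\psi_{m,\alpha}.
\end{equation}
At $p$, the first sum lies in $\mathcal C_p$. The second is a finite sum of
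operators of rank at most one, with at most one nonzero term for each $m$, so
its norm is at most $\delta(p)$.
\end{proof}

The next proposition is the key to cases (b) and (c). We denote by
$\mathcal K$ the Banach space of compact operators from $X$ to $Y$, and by $B_X$
the closed unit ball of $X$.

\begin{prop}\label{improve}
Let $X$ be reflexive with property $(L_k)$, let $Y$ be a Banach space, and let
$f:X\to Y$ be $L$-Lipschitz. Suppose that, for some constant $C$, $f$ is a
uniform limit of $C$-Lipschitz $C^k$ maps whose derivatives take values in
$\mathcal K$. Then for every $\varepsilon>0$ there is a $C^k$ map $g$ with
$\|g-f\|\leq\varepsilon$ and $\Lip(g)\leq L+\varepsilon$.
\end{prop}

\begin{proof}
By the second renorming fact we may assume that the norm of $X^*$ is $C^1$ away
from $0$. Fix $\eta\in(0,1)$, let $C'=C+1$, and put
\[
Q(u)=(\eta^2+\|u\|^2)^{1/2}\qquad(u\in X^*).
\]
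By reflexivity, the derivative $J=DQ$ is a continuous map from $X^*$ into $B_X$.
If $A\in\mathcal K$, the set $A^*(B_{Y^*})$ is relatively compact, and therefore
\begin{equation}\label{unif}
\lim_{s\to0}\ \sup\{\|J(A^*y^*+z)-J(A^*y^*)\|:y^*\in B_{Y^*},\ \|z\|\leq s\}=0.
\end{equation}
By the triangle inequality, the supremum is at most $\eta/C'$ for some $s>0$
that can be taken the same for all operators near $A$. So there is a continuous
$\omega:\mathcal K\to(0,\infty)$ such that
\begin{equation}\label{omega}
\|J(A^*y^*+z)-J(A^*y^*)\|\leq\eta/C'\qquad
(y^*\in B_{Y^*},\ \|z\|\leq C'\omega(A)).
\end{equation}

\smallskip
\noindent\emph{Claim. Let $A:X\to\mathcal K$ and $\delta:X\to(0,\eta]$ be
continuous. There is a $C^k$ map $h$ with $\|h-f\|\leq\delta$ such that, for all
$x\in X$ and $y^*\in B_{Y^*}$,}
\begin{equation}\label{claim}
Dh(x)\in\mathcal K,\qquad\|Dh(x)\|\leq C',\qquad
\|Dh(x)J(A(x)^*y^*)\|\leq L+3\eta.
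\end{equation}

It suffices to verify the hypothesis of Lemma \ref{glue}(2) for the convex sets
\[
\mathcal C_x=\{S\in\mathcal K:\|S\|\leq C,\
\|SJ(A(x)^*y^*)\|\leq L+2\eta\text{ for all }y^*\in B_{Y^*}\}.
\]
Fix $x_0$. By compactness and \eqref{unif}, there are a finite set
$F\subset B_X$ and a neighborhood $V$ of $x_0$ such that all the vectors
$J(A(x)^*y^*)$, with $x\in V$ and $y^*\in B_{Y^*}$, lie within $\eta/C'$ of $F$.
Let $\rho$ be a smooth probability density on $E=\operatorname{span}F$,
supported in the ball of radius $s$, and write
$(u*\rho)(x)=\int_Eu(x-y)\rho(y)\,dy$. Let $u$ be one of the approximations in
the hypothesis. Then $u*\rho$ is $C^k$, its derivatives are compact and of norm
at most $C$, and $\|u*\rho-f\|\leq\|u-f\|_\infty+Ls$. Since $f*\rho$ is
$L$-Lipschitz, for $v\in F$ we have
\[
\|D(u*\rho)(x)v\|=\|\partial_v(f*\rho)(x)+((u-f)*\partial_v\rho)(x)\|
\leq L+\|u-f\|_\infty\|\partial_v\rho\|_{L^1}.
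\]
Choose first $s$ and $\rho$, and then $u$. In this way $u*\rho$ is as close to
$f$ as we wish, and the last bound is at most $L+\eta$. Then
$D(u*\rho)(x)\in\mathcal C_x$ for $x\in V$, which proves the Claim.

\smallskip
Fix a nondecreasing $1$-Lipschitz $C^\infty$ function $\chi:\R\to[0,1]$ with
$\chi(0)=0$ and $\chi=1$ on $[2,\infty)$. We construct continuous maps
$A_j:X\to\mathcal K$ and $C^k$ functions $s_j$, starting from $A_0=0$ and
$s_0=0$. Given $A_{j-1}$ and $s_{j-1}$, use a partition of unity to choose a
$C^k$ function $v_j$ with
\[
\tfrac12\omega(A_{j-1}(x))\leq v_j(x)\leq\omega(A_{j-1}(x)),
\]
and set
\[
s_j=s_{j-1}+v_j,\qquad w_j=\chi(s_j)-\chi(s_{j-1}).
\]
Thus $0\leq w_j\leq v_j$. With $w_j$ already fixed, let $h_j$ be given by the
Claim for $A=A_{j-1}$ and $\delta=2^{-j}\eta/(1+\|Dw_j\|)$. Finally put
\[
A_j=A_{j-1}+w_jDh_j.
\]

Since $\sum w_j\leq1$ and $\|Dh_j\|\leq C'$, the sequence $A_j(x)$ converges in
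$\mathcal K$ to some $A_\infty(x)$. Hence
$\liminf v_j(x)\geq\omega(A_\infty(x))/2>0$, and so $s_j(x)>2$ for some $j$. On
a neighborhood of $x$ we then have $w_1+\dots+w_j=1$ and $w_i=0$ for $i>j$.
Therefore $(w_j)$ is a locally finite $C^k$ partition of unity. The map
$g=\sum w_jh_j$ is $C^k$, it satisfies $\|g-f\|\leq\eta$, and as in
\eqref{product},
\begin{equation}\label{Ainf}
\|Dg(x)-A_\infty(x)\|\leq\sum_j\|h_j(x)-f(x)\|\,\|Dw_j(x)\|\leq\eta.
\end{equation}

It remains to bound $A_\infty(x)$. Fix $y^*\in B_{Y^*}$, and write
$u_j=A_j(x)^*y^*$ and $z_j=Dh_j(x)^*y^*$. Then $u_j=u_{j-1}+w_j(x)z_j$ and
$\|z_j\|\leq C'$. By \eqref{omega} and \eqref{claim},
\begin{align*}
Q(u_j)-Q(u_{j-1})&=\int_0^{w_j(x)}\langle z_j,J(u_{j-1}+tz_j)\rangle\,dt\\
&\leq w_j(x)\bigl(\langle y^*,Dh_j(x)J(u_{j-1})\rangle+\eta\bigr)
\leq w_j(x)(L+4\eta).
\end{align*}
Summing over $j$ gives $\|A_\infty(x)^*y^*\|\leq Q(0)+L+4\eta=L+5\eta$. By
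\eqref{Ainf}, $\Lip(g)\leq L+6\eta$, and $\eta$ was arbitrary.
\end{proof}

To apply the proposition we need approximations with compact derivatives. They
come from maps close to the identity whose range is locally finite-dimensional.
Such maps go back to Moulis \cite{Moulis} (see also \cite{AFGJL, Fry2}), and
Wang \cite{Wang} constructs them on nonseparable spaces with a separating
polynomial and an unconditional finite-dimensional decomposition. The version
below orders the coordinates by size and needs only a bump.

Let $Z$ be a Banach space with an unconditional basis
$(e_\gamma)_{\gamma\in\Gamma}$. We give it an equivalent \emph{lattice norm}, so
that $\|x\|\leq\|y\|$ whenever $|x_\gamma|\leq|y_\gamma|$ for all $\gamma$, and
we normalize the basis. Then $|x_\gamma|\leq\|x\|$ and
$(x_\gamma)\in c_0(\Gamma)$. Let
\[
\sigma(s)=\exp\Bigl(-\int_0^{|s|}\frac{1-\theta(t/3)}t\,dt\Bigr).
\]
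This function is even and $C^\infty$, equals $1$ on $[-1,1]$, tends to $0$ at
infinity, and satisfies $-\sigma(s)\leq s\sigma'(s)\leq0$. Put
\[
R(x,t)=\sum_\gamma\sigma(x_\gamma/t)\,x_\gamma e_\gamma\qquad(x\in Z,\ t>0).
\]
The series for $x-R(x,t)$ is locally a finite sum, so $R$ is $C^\infty$.
Comparing coordinates gives
\begin{equation}\label{R}
\|D_xR(x,t)\|\leq1,\qquad t\,\|\partial_tR(x,t)\|\leq\|R(x,t)\|.
\end{equation}
Moreover $\|R(x,t)\|$ is nondecreasing in $t$. It tends to $0$ as $t\to0$: this
is clear for finitely supported $x$, and follows for all $x$ from \eqref{R}.

\begin{lem}\label{T}
Let $b:Z\to[0,1]$ be $B$-Lipschitz, with $b(x)=0$ for $\|x\|\leq a$ and $b(x)=1$
for $\|x\|\geq1$, where $a>0$. Define
\[
T(x)=\sum_{x_\gamma\neq0}b\bigl(R(x,|x_\gamma|)\bigr)\,x_\gamma e_\gamma.
\]
Then:
\begin{enumerate}
\item if $\|R(x,t)\|<a$, then $T(x)$ is supported in $\{\gamma:|x_\gamma|>t\}$;
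\item near each point, $T$ takes values in the span of finitely many $e_\gamma$,
and $T$ is $C^k$ if $b$ is;
\item $\|T(x)-x\|\leq1$ for all $x$, and $\Lip(T)\leq1+2B$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) follows from the monotonicity of $\|R(x,\cdot)\|$. Given $x$,
choose $t$ with $\|R(x,t)\|<a$. For $y$ near $x$, (1) shows that $T(y)$ is
supported in the finite set $F=\{\gamma:|x_\gamma|>t/2\}$, and $y_\gamma\neq0$
for $\gamma\in F$. This proves (2), and shows that $T$ is locally Lipschitz.

Let $\Lambda=\{\gamma:x_\gamma\neq0,\ \|R(x,|x_\gamma|)\|\leq1\}$ and
$x_\Lambda=\sum_{\gamma\in\Lambda}x_\gamma e_\gamma$. If $\Lambda$ is nonempty,
choose $\gamma_0\in\Lambda$ with $|x_{\gamma_0}|$ maximal. The vectors
$R(x,|x_{\gamma_0}|)$ and $x$ have the same coordinates on $\Lambda$, so
$\|x_\Lambda\|\leq1$. Since $T(x)$ and $x$ agree off $\Lambda$, we obtain
$\|T(x)-x\|\leq\|x_\Lambda\|\leq1$.

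Now let $h\in Z$ and $\gamma\in F$. If $\gamma\notin\Lambda$, then $b=1$ near
$R(x,|x_\gamma|)$. Hence, by \eqref{R},
\begin{align*}
\limsup_{s\to0}\frac{|T(x+sh)_\gamma-T(x)_\gamma|}{|s|}
&\leq|h_\gamma|+B|(x_\Lambda)_\gamma|
\bigl(\|h\|+\|\partial_tR(x,|x_\gamma|)\|\,|h_\gamma|\bigr)\\
&\leq(1+B)|h_\gamma|+B\|h\|\,|(x_\Lambda)_\gamma|.
\end{align*}
As $F$ is finite, $\limsup_{s\to0}\|T(x+sh)-T(x)\|/|s|\leq(1+2B)\|h\|$. This
holds for all $x$ and $h$, so $\Lip(T)\leq1+2B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear} in case (b)]
We show that every Lipschitz map $f$ from $X$ into a Banach space is the uniform
limit of an equi-Lipschitz sequence of $C^k$ maps with finite rank derivatives.
This gives both property $(L_k)$ and the hypothesis of Proposition
\ref{improve}, which then finishes the proof. The assertion does not depend on
the norm, so we use a lattice norm on $X$, and we assume $\Lip(f)\leq1$.

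We first smooth $f$ coordinatewise, by a device used on $c_0(\Gamma)$ in
\cite{HJc0}. For $\tau>0$ let
$S_\tau(t)=\operatorname{sign}(t)\max\{|t|-\tau,0\}$, and let $\rho_\tau$ be a
smooth probability density supported in $[-\tau/2,\tau/2]$. Define
\[
f_\tau(x)=\int_{\R^F}f\Bigl(\sum_{\gamma\in F}S_\tau(x_\gamma-t_\gamma)e_\gamma\Bigr)
\prod_{\gamma\in F}\rho_\tau(t_\gamma)\,dt,
\]
where $F$ is any finite set containing $\{\gamma:|x_\gamma|>\tau/2\}$. The value
does not depend on $F$. One $F$ serves on a whole neighborhood of a given point,
so $f_\tau$ is $C^\infty$. One $F$ also serves for any two given points, so
$\Lip(f_\tau)\leq1$. The argument of $f$ in the integral vanishes off $\supp x$
and differs from $x$ by at most $2\tau$ in each coordinate. Hence
\begin{equation}\label{supp}
\|f_\tau(x)-f(x)\|\leq2\tau\,\#\supp x.
\end{equation}
For the same reason, a function which is $1$-Lipschitz for the supremum norm of
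the coordinates is changed by at most $2\tau$ under this operation. This applies
to
\[
m_j(x)=\inf_{\#F<j}\ \sup_{\gamma\notin F}|x_\gamma|
\qquad(\text{with }\sup\emptyset=0).
\]
So there are Lipschitz $C^\infty$ functions $m_{n,j}$ with
$|m_{n,j}-m_j|\leq1/(4n)$.

Translating and rescaling the bump, and composing it with $\theta$, we obtain a
$C^k$ function $b$ as in Lemma \ref{T}. Let $a$, $B$ and $T$ be as there, and
put
\[
\beta_{n,j}(x)=\bigl(1-b(R(x,1/n)/a)\bigr)\,\theta(n\,m_{n,j}(x)).
\]
These are Lipschitz $C^k$ functions into $[0,1]$. We have $\beta_{n,j}=1$ on the
open set where $\|R(x,1/n)\|<a^2$ and $m_j(x)<1/(12n)$, and these sets cover
$X$. If $\beta_{n,j}(x)>0$, then $\|R(x,1/n)\|<a$ and $m_j(x)<1/n$, so $T(x)$
has fewer than $j$ nonzero coordinates. By \eqref{supp},
$f_\tau\circ T\to f\circ T$ uniformly on $\{\beta_{n,j}>0\}$ as $\tau\to0$.

Enumerate the $\beta_{n,j}$ as $(\beta_i)$. The functions
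$\psi_i=\beta_i\prod_{l<i}(1-\beta_l)$ are Lipschitz and form a locally finite
$C^k$ partition of unity. Both $\psi_i$ and $D\psi_i$ vanish where $\beta_i$
does. Choose $\tau_i$ so that
\[
\|f_{\tau_i}\circ T-f\circ T\|\,(1+\Lip(\psi_i))\leq2^{-i}
\quad\text{on }\{\beta_i>0\},
\]
and let $g=\sum\psi_i\,(f_{\tau_i}\circ T)$. Then $g$ is $C^k$ and
$\|g-f\|\leq2$. The computation \eqref{product}, with $f\circ T$ in place of
$f$, shows that $Dg(x)$ has finite rank and norm at most $2+2B$. Finally, apply
this construction to $f(\delta\,\cdot)/\delta$, and replace the resulting $g$ by
$\delta g(\cdot/\delta)$. The error becomes at most $2\delta$, and the bound on
the derivative is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear} in case (c)]
By case (a), $X$ has property $(L_k)$. If $Y$ is finite-dimensional, we
approximate each coordinate of $f$ separately, and Proposition \ref{improve}
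gives the conclusion.

In general it is enough to verify the hypothesis of Proposition \ref{improve}
for a lattice norm on $Y$. Let $L=\Lip(f)$ for this norm. Apply Lemma \ref{T} in
$Y$ with $b(y)=\min\{1,\max\{2\|y\|-1,0\}\}$. For $\delta\in(0,1)$ the map
$u=\delta\,T(f/\delta)$ is $5L$-Lipschitz and satisfies $\|u-f\|\leq\delta$.
Near each point it coincides with $Pu$, for some finite rank coordinate
projection $P$, and $\Lip(Pu)\leq5L$. By the finite-dimensional case, the
hypothesis of Lemma \ref{glue}(2) holds for $u$ with
$\mathcal C_x=\{S\in\mathcal K:\|S\|\leq5L+1\}$. We obtain a $C^k$ map within
$2\delta$ of $f$ whose derivatives are compact and of norm at most $5L+2$, as
required.
\end{proof}

\medskip

We can now pass to manifolds.

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that $X$ has property $(L_k)$ in all three cases, so Lemma
\ref{glue} is available. Call a map $u:M\to N$ \emph{admissible} if
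\[
d(u(p),f(p))<\varepsilon(p)\quad\text{and}\quad\Lip(u,p)<\lambda(p)
\qquad(p\in M).
\]
The map $f$ is admissible, and we seek an admissible map of class $C^k$. Since
convex combinations make no sense in $N$, we smooth $f$ in one chart of $N$ at a
time.

\smallskip
\noindent\emph{Claim. Let $u$ be admissible, let $U\subset M$ be an open set
that $u$ maps into the domain $W$ of a chart, and let $\beta:M\to[0,1]$ be $C^k$
with $\supp\beta\subset U$. There is an admissible map $\tilde u$, equal to $u$
off $\supp\beta$, which is $C^k$ on the interior of $\{\beta=1\}$ and on every
open set where $u$ is $C^k$.}

\smallskip
Identify $W$ with an open subset of $Y$, so that each $y\in W$ determines a norm
$\|\cdot\|_y$ on $Y$. As $\Lip(u,\cdot)$ is upper semicontinuous, there is a
continuous $\mu$ with $\Lip(u,p)<\mu(p)<\lambda(p)$ for all $p$. For $p\in U$
let $\mathcal C_p$ be the set of operators $T_pM\to(Y,\|\cdot\|_{u(p)})$ of norm
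at most $\mu(p)$. Let us verify the hypothesis of Lemma \ref{glue}(2) for $u$.

Fix $p\in U$, a number $K$ with $\Lip(u,p)<K<\mu(p)$, and $\eta>0$ so small that
\[
K':=(1+\eta)^2\bigl((1+\eta)K+\eta\bigr)<\mu(p).
\]
Take a chart $\varphi$ with $\varphi(p)=0$, and give $X$ and $Y$ the norms
$\|\cdot\|_p$ and $\|\cdot\|_{u(p)}$. Then $u\circ\varphi^{-1}$ is $K$-Lipschitz
on some closed ball $sB_X$. Define $\pi(0)=0$ and
\[
\pi(x)=\kappa(\|x\|)\,x,\qquad\kappa(t)=\min\{1,\max\{\eta\log(s/t),0\}\}.
\]
The map $\pi$ sends $X$ into $sB_X$ and is the identity near $0$. It is
$(1+\eta)$-Lipschitz, because for $0<\|x\|\leq\|x'\|$,
\[
\|\pi(x')-\pi(x)\|\leq\|x'-x\|+\eta\|x\|\log\frac{\|x'\|}{\|x\|}
\leq(1+\eta)\|x'-x\|.
\]
By Theorem \ref{linear}, $u\circ\varphi^{-1}\circ\pi$ is a uniform limit of
$C^k$ maps $v$ with $\Lip(v)\leq(1+\eta)K+\eta$. Choose a neighborhood $V$ of
$p$ on which $\pi\circ\varphi=\varphi$, $\mu>K'$, and the norms $\|\cdot\|_q$,
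$\|\cdot\|_{u(q)}$ agree with $\|\cdot\|_p$, $\|\cdot\|_{u(p)}$ up to a factor
$1+\eta$. The maps $v\circ\varphi$ approximate $u$ uniformly on $V$, and
$d(v\circ\varphi)(q)\in\mathcal C_q$ for $q\in V$, as needed.

Return to the fixed norm of $Y$. Given a continuous $\delta:U\to(0,\infty)$, let
$h:U\to Y$ be the approximation of $u$ provided by Lemma \ref{glue}(2), and put
$\tilde u=u+\beta(h-u)$ on $U$. We have
\begin{align*}
\tilde u(q)-\tilde u(q')={}&(1-\beta(q))(u(q)-u(q'))+\beta(q)(h(q)-h(q'))\\
&+(\beta(q)-\beta(q'))(h(q')-u(q')).
\end{align*}
So the local Lipschitz constant of $\tilde u$ at $p$, measured in the norm
$\|\cdot\|_{u(p)}$, is at most $\mu(p)+c(p)\delta(p)$, where
\[
c(p)=(1+\|d\beta(p)\|)\sup_{y\in B_Y}\|y\|_{u(p)}
\]
is locally bounded and does not depend on $\delta$. Also
$\|\tilde u(p)-u(p)\|\leq\delta(p)$. If $\delta(p)$ is below a suitable
threshold, it follows that $\tilde u(p)\in W$, that
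$d(\tilde u(p),f(p))<\varepsilon(p)$, and that $\|\cdot\|_{\tilde u(p)}$ is so
close to $\|\cdot\|_{u(p)}$ that the local Lipschitz constant measured in
$\|\cdot\|_{\tilde u(p)}$ is less than $\lambda(p)$. By continuity of the data
and the Finsler condition on $N$, the threshold can be taken constant near each
point of $U$. Hence there is a continuous $\delta$ below it everywhere. With
this $\delta$, and with $\tilde u=u$ off $U$, the Claim is proved.

\smallskip
For each $p\in M$ choose $r_p>0$ such that the ball $B(f(p),2r_p)$ lies in the
domain of a chart of $N$. Let $(\psi_\alpha)_{\alpha<\xi}$ be a locally finite
$C^k$ partition of unity, indexed by an ordinal $\xi$, with
$\supp\psi_\alpha\subset f^{-1}(B(f(p_\alpha),r_{p_\alpha}))$ for suitable
points $p_\alpha$. Let $U_\alpha=\{\psi_\alpha>0\}$. By local finiteness we may
assume, after decreasing $\varepsilon$, that $\varepsilon\leq r_{p_\alpha}$ on
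$U_\alpha$ for every $\alpha$. Then every admissible map sends $U_\alpha$ into
the domain of a chart. Put
\[
\beta_\alpha=1-\theta\Bigl(\psi_\alpha\Big/\sum_{\alpha'}\psi_{\alpha'}^2\Bigr).
\]
Then $\supp\beta_\alpha\subset U_\alpha$. Since
$\max_\alpha\psi_\alpha\geq\sum_\alpha\psi_\alpha^2$, the interiors of the sets
$\{\beta_\alpha=1\}$ cover $M$.

Define admissible maps $f_\alpha$, $\alpha\leq\xi$, by recursion. Start with
$f_0=f$, and obtain $f_{\alpha+1}$ from $f_\alpha$ by applying the Claim with
$U_\alpha$ and $\beta_\alpha$. Each point has a neighborhood on which only
finitely many of these steps change the map. So at a limit ordinal the maps
already constructed are eventually the same near each point, and we take their
limit. This limit is admissible and keeps all the smoothness acquired so far,
because both properties are local.

The map $g=f_\xi$ is admissible and is $C^k$ on the interior of every set
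$\{\beta_\alpha=1\}$, hence on $M$. Thus $\|dg(p)\|=\Lip(g,p)<\lambda(p)$ for
all $p$. The last assertion of the theorem is the case $\lambda=\Lip(f)+r$.
\end{proof}

\end{document}
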